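# Discrete constant mean curvature nets in space forms: Königs duals in arbitrary quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discrete constant mean curvature nets in a space form are known to be the Königs nets whose dual lies in a concentric quadric. For nets with generic parameter lines we determine exactly when the word "concentric" can be omitted. In hyperbolic space it can always be omitted. In the 3-sphere there is one exceptional quadratic form, and in Euclidean space a one-parameter family. Every exception is realized by nets that do not have constant mean curvature.

**MSC 2020.** *53A70*, *53A10*, 53C42, 37K25

**Keywords.** Königs net; Christoffel duality; discrete isothermic net; constant mean curvature; space form; pencil of quadrics.

## 1. Introduction

Discrete minimal and constant mean curvature (cmc) nets in Euclidean space were first singled out among isothermic nets by the position of their Christoffel duals [4, 11]. Other space forms became accessible through linear conserved quantities [10] and through the mixed area curvatures of [5]. Bobenko, Hertrich-Jeromin and Lukyanenko [3] recovered the original point of view in this setting: a Königs net in a quadric of constant curvature has constant mean curvature precisely when its dual lies in a *concentric* quadric.

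Similar descriptions by duality are available for linear Weingarten nets [9], semi-discrete surfaces [8], and Ω-nets and Guichard nets [7]. In all of them a single inner product governs both the net and its dual. Quadrics that touch a Königs net, rather than pass through its vertices, are studied in [2]. To our knowledge, duals in a quadric unrelated to the ambient metric have not been considered.

In this paper the dual may lie in any real quadric, singular or not. One might hope that this alone forces constant mean curvature. This is false, but for nets with generic parameter lines the failures can be listed completely. Let $A$ and $B$ be the quadratic parts of the space form and of the quadric containing the dual. We show (Thm 4.2) that, after rescaling $B$,

$$B=A\qquad\text{or}\qquad A+B\ \text{ and }\ A-B\ \text{ are positive semidefinite of rank }2.$$

The first alternative is the concentric case of [3]. The second is impossible in hyperbolic space, and in $S^3\subset\mathbb C^2$ it means $B=|z_1|^2-|z_2|^2$. Every form of the second kind does occur, for nets with embedded faces that are not cmc (Thm 5.2).

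Genericity (Def 3.1) is a condition on each parameter line separately. It asks for general position of edges and vertices, and that each new edge label avoid a countable set determined by the preceding part of the line. Some such condition is needed: the dual of a discrete Clifford torus [3, Sect 5] lies on a whole pencil of quadrics. We do not classify nets with special parameter lines, such as the spherical ones of [12].

The proof turns the freedom in the labels into algebraic curves of admissible edges. Their poles, together with the Lorentz signature of Möbius geometry, force the labels onto a hyperbola, whose asymptotes determine $B$.

## 2. Königs duality between two quadrics

As in [3], a space form of curvature $\kappa=-(q,q)$ is modelled by

$$Q=\{y\in\mathbb R^{4,1}\mid (y,y)=0,\ (y,q)=1\}.$$

This is a quadric in an affine space with translation space $V=q^\perp$. Its quadratic part $A=(.,.)|_V$ has signature $(4,0)$, $(3,0)$ or $(3,1)$ according as $\kappa>0$, $\kappa=0$ or $\kappa<0$. Let $Q^*$ be given by any real polynomial of degree two on a parallel affine space, with quadratic part $B$. We write $A(x)=A(x,x)$ and $Ax=A(x,.)$, likewise for other forms, and $\Phi=(A,B)$.

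At points $s\in Q$ and $s^*\in Q^*$ there are $p,p^*\in V^*$ such that

$$s+x\in Q\iff A(x)+2p(x)=0,\qquad s^*+x\in Q^*\iff B(x)+2p^*(x)=0.$$

No real chord of $Q$ is null, and $A$ is positive definite on the 3-space $\ker p$. The real and imaginary parts of a nonzero null vector in $\ker p\otimes\mathbb C$ span a plane. Hence, for null vectors $f,f'\in\ker p\otimes\mathbb C$,

$$A(f,f')=A(f,\bar f')=0\quad\Longrightarrow\quad f=0\ \text{ or }\ f'=0.\tag{2.1}$$

Throughout, $s:\mathbb N^2\to Q$ and $s^*:\mathbb N^2\to Q^*$ are Königs dual: their faces are planar, corresponding edges are parallel, and so are non-corresponding diagonals. No three vertices of a face are collinear. A net on $\mathbb Z^2$ is treated by restricting it to a quadrant.

An *edge* at $(s,s^*)$ is a pair $(x,\rho)$, with $x\neq0$ and $\rho\ne0$, such that $s+x\in Q$ and $s^*+x^*\in Q^*$, where $x^*=x/\rho$. Its *labels* are

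$$\xi=(a,b)=\Phi(x)/\rho,\qquad\text{so that}\qquad \rho a=-2p(x),\quad b=-2p^*(x).\tag{2.2}$$

Here $a$ is the usual cross ratio factorizing labelling of the isothermic net $s$, see [6, Sect 4.3]. A second edge is written $(y,\rho')$, with labels $\xi'=(a',b')$.

**2.1 Lemma & Def.** *Call two edges at a vertex* compatible *if*

$$(b-b')A(x-y)=(a-a')B(x-y).\tag{2.3}$$

*Two linearly independent edges span a pair of dual faces in $Q$ and $Q^*$ if and only if they are compatible, $a\ne a'$ and $A(x^*-y^*)\neq0$. In this case put*

$$g=\frac{A(x-y)}{a-a'},\qquad \gamma=\rho-g,\qquad \gamma'=\rho'+g,\qquad \chi=1-\frac{\gamma}{\rho'}.$$

*Then*

$$2\Phi(x,y)=\gamma\xi+\gamma'\xi',\qquad \gamma+\gamma'=\rho+\rho'.\tag{2.4}$$

*The edge $(x_1,\rho_1)$ opposite to $x$, called the* transport *of $x$ along $y$, has labels $\xi$ and is given by*

$$\chi x_1=x-\gamma'y^*,\qquad \chi\rho_1=\rho-\gamma.\tag{2.5}$$

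This is the Christoffel formula of [6], used for both forms at once. Namely, by duality the diagonals issuing from $s$ and $s^*$ are $(\rho'x-\rho y)/g'$ and $(x-y)/g$ for some nonzero $g',g$. The remaining edges are parallel exactly when $g'=g+\rho'-\rho$, and then (2.5) holds. By (2.2) the fourth vertices lie on the two quadrics exactly when

$$\rho\rho'A(x^*-y^*)=g'(a-a')\qquad\text{and}\qquad B(x-y)=g(b-b').$$

The first equation is equivalent to $A(x-y)=g(a-a')$, since the two left sides differ by $(\rho'-\rho)(a-a')$. This gives the criterion, and expanding $\Phi(x-y)=g(\xi-\xi')$ gives (2.4). Finally, $\Phi(x-\gamma'y^*)=(\rho-\gamma\gamma'/\rho')\xi=\chi^2\rho_1\xi$, which proves the lemma.

Transport is birational, being undone by the reversed edge. Both $x$ and $x_1$ lie on the cone $bA-aB=0$, so on directions it is the map associated with a pencil in [1]. We shall use it in the following linear form.

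**2.2 Lemma & Def.** *The* lift *of an edge is*

$$X=(x,w,a,r):=(x,\ bAx-aBx,\ a,\ B(x))\in W:=V\oplus V^*\oplus\mathbb R^2.$$

*Two edges with lifts $X$ and $Y=(y,w',a',r')$ are compatible if and only if*

$$\Omega(X,Y):=a'r-ar'-2w(y)+2w'(x)+4p^*(x)p(y)-4p^*(y)p(x)=0.$$

*Moreover, there is a linear automorphism $T_y$ of $W$, independent of $x$, such that*

$$\chi X_1=T_y\big(X-\tfrac{\gamma'}{\rho'}Y\big).\tag{2.6}$$

The first claim follows by expanding (2.3). For the second put $p_1=p+Ay$, $p_1^*=p^*+By^*$ and

$$T_y(x,w,a,r)=\Big(x,\ \ w+(\rho'a-2p_1(x))By^*-(r-2\rho'p_1^*(x))Ay^*,\ \ a-2A(x,y^*),\ \ r-2B(x,y)\Big).$$

Write $X-\frac{\gamma'}{\rho'}Y=(\tilde x,\tilde w,\tilde a,\tilde r)$. From (2.4) we have $2\Phi(\tilde x,y)=\gamma\xi-\gamma'\xi'$, which gives the last two components of (2.6). With (2.2) it also gives

$$\rho'\tilde a-2p_1(\tilde x)=\gamma'(a-a'),\qquad \tilde r-2\rho'p_1^*(\tilde x)=\gamma'(b-b'),$$

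and hence the second component. This proves Lemma 2.2.

By a *test vector* we mean a nonzero $Z=(0,\omega,\alpha,\beta)\in W\otimes\mathbb C$ with $\alpha\beta=0$. The formulas above give

$$\Omega(Z,Y)=\beta a'-\alpha B(y)-2\omega(y),\qquad T_yZ=(0,\ \omega+\alpha By-\beta Ay^*,\ \alpha,\ \beta).$$

Thus $T_y$ permutes the test vectors, and $\Omega(T_yZ,T_yX)=\Omega(Z,X)$ for all $X\in W$.

Carry $Z$ along a path of edges starting at $(s_0,s_0^*)$ by means of the maps $T_y$. If $\beta=0$, then $-\Omega(Z,Y)$ is the increment of $\alpha B(s-s_0)+2\omega(s-s_0)$ along the edge. If $\alpha=0$, then $\Omega(Z,Y)/\rho'$ is the increment of $\beta A(s^*-s_0^*)-2\omega(s^*-s_0^*)$. Rescaling $Z$ and taking real parts, we obtain:

**2.3 Lemma.** *Suppose that a test vector, carried along a path, is $\Omega$-orthogonal to the lift of each of its edges. Then the vertices of $s$ on the path lie in a hyperplane or in a quadric with quadratic part $B$, or those of $s^*$ lie in a quadric with quadratic part $A$.*

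## 3. Curves of edges via generic parameter lines

**3.1 Def.** *The pair $(s,s^*)$ has* generic parameter lines *if, for some integer $K$, every parameter line satisfies the following.*

1. *The label $a$ of each edge is transcendental over the field generated by the earlier labels $a$ on the line and the coordinates of the vertices of $s$ on the line up to the initial point of that edge.*
2. *No $K$ of its edges are parallel to one hyperplane.*
3. *No $K+1$ consecutive vertices of $s$ lie on a quadric $\neq Q$ with quadratic part $B$, and no $K+1$ consecutive vertices of $s^*$ lie on a quadric $\ne Q^*$ with quadratic part $A$.*

Condition 3 holds, in particular, if such vertices never lie on two different quadrics. Condition 1 allows the endpoint of an edge to depend on its label in any way.

If $B=A$, any two edges are compatible, so the edge directions along the two axes can be prescribed. Start at a regular point of $Q^*$ and choose these directions algebraically independent over the initial data. As transport is birational, they are then independent along every parameter line, and Def 3.1 is satisfied. So the definition admits the general cmc net.

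From now until the end of Sect 4 we assume generic parameter lines and $B\notin\mathbb RA$. By Lemma 2.3,

$$\textit{no test vector stays orthogonal to $K$ consecutive edges of a parameter line,}\tag{3.1}$$

in either direction of travel. Let $x_{m,n}$ and $y_{m,n}$ be the horizontal and vertical edges issuing from $(m,n)$, with first labels $a_m$ and $a'_n$.

**3.2 Lemma.** *For every $N$ there is a square of $N\times N$ faces, as far from both axes as we like, with algebraically closed, conjugation invariant fields $\mathbb K_{m,n}\subset\mathbb C$ at its vertices, such that:*

- *$\mathbb K_{m,n}$ contains the coefficients of $Q,Q^*$ and the coordinates of $s,s^*$ on $[m-K,m]\times[n-K,n]$;*
- *on each face, $a_m$ and $a'_n$ are algebraically independent over $\mathbb K_{m,n}$, and $\mathbb K_{m+1,n}$, $\mathbb K_{m,n+1}$ are the algebraic closures of $\mathbb K_{m,n}(a_m)$, $\mathbb K_{m,n}(a'_n)$.*

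To see this, fix a large $M$ and a corner $(m_1,n_1)$. Let $F_{m,n}$ be the field generated by the coefficients and by the vertices of both nets on $[m_1,m]\times[n_1,n]$.

Take the field in condition 1 for the $m$-th edge of row $n_1$, and adjoin the coefficients and the vertices on $\{0\}\times[n_1,n_1+M]$. By Lemma 2.1 the resulting field contains $F_{m,n_1+M}$. We have adjoined $c$ numbers, where $c$ depends only on $M$. Whenever $a_m$ is algebraic over the enlarged field, the transcendence degree of these numbers over the field in condition 1 drops at the next step. So this happens for at most $c$ values of $m$.

The same holds for columns. Among the $L^2$ corners in a box of side $L$, therefore, all but $2cML$ have $a_m$ and $a_n'$ transcendental over $F_{m,n}$ throughout the adjacent $M\times M$ block. Choose such a corner far from the axes, and put $m_0=m_1+K$.

The extension $F_{m+1,n}/F_{m,n}$ is generated by the single edge $(x,\rho)$ at $(m,n_1)$. Its transcendence degree is at most $5$ and is non-increasing in $n$. If $M$ is large enough, there is thus an $n_0\ge n_1+K$ such that, for each $m_0\le m<m_0+N$, this degree is constant on an interval $n_0\le n\le n_0+N$ within the block.

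Choose real transcendence bases of the extensions $F_{m+1,n_0}/F_{m,n_0}$ and $F_{m_0,n+1}/F_{m_0,n}$, containing $a_m$ and $a_n'$ respectively. Counting degrees, their union is a transcendence basis of $F_{m_0+N,n_0+N}/F_{m_0,n_0}$. Adjoin to $F_{m_0,n_0}$ all its members except the labels $a_{m'}$ with $m'\geq m$ and $a'_{n'}$ with $n'\geq n$. The algebraic closure of the result is the required $\mathbb K_{m,n}$, proving the lemma.

At a face of this square, the horizontal edge generates a function field of one variable over $\mathbb K_{m,n}$. Let $\mathcal X=\mathcal X_{m,n}$ be the corresponding compact Riemann surface, and define $\mathcal Y=\mathcal Y_{m,n}$ from the vertical edge. Then $x,\rho,\xi,X$ are meromorphic on $\mathcal X$, the label $a$ is non-constant, and complex conjugation acts on $\mathcal X$.

The two actual edges form a real point of $\mathcal X\times\mathcal Y$ that is generic over $\mathbb K_{m,n}$. Every algebraic relation over this field that they satisfy therefore holds identically. In particular, every edge of $\mathcal X$ is compatible with every edge of $\mathcal Y$. Moreover, (2.5) transports $\mathcal X$ along its column, through the square and down the $K$ preceding edges, keeping it compatible with these edges. This changes neither the Riemann surface nor the function $\xi$. The same holds for $\mathcal Y$ along its row.

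Near a point of $\mathcal X$ choose a meromorphic function $\theta$ such that $(\psi,\theta,\theta^*):=\theta\cdot(x,1,\rho)$ is holomorphic and nonzero. Then

$$\theta X=(\psi,\ bA\psi-aB\psi,\ a\theta,\ b\theta^*),\qquad a\theta^*=-2p(\psi),\qquad b\theta=-2p^*(\psi).\tag{3.2}$$

**3.3 Lemma.** *The following hold on $\mathcal X$, and likewise on $\mathcal Y$.*

1. *$\theta X$ is holomorphic.*
2. *At a pole of $\xi$, the ratio $\lambda=b/a$ is finite, and $e=\psi$ satisfies $e\neq0$, $A(e)=0$ and $(B-\lambda A)e=0$.*
3. *Near a zero of $\psi$ we have $b=O(|\psi|+|a|)$.*

A pole of $\theta X$ can only occur at a pole of $\xi$. Its leading Laurent coefficient $Z$ would be a test vector, since $\psi$ and $(a\theta)(b\theta^*)=4p(\psi)p^*(\psi)$ are holomorphic. Let $y$ be the first edge down the column, so that $\Omega(Z,Y)=0$. By (2.4),

$$\theta\gamma\,(\xi-\xi')=2\Phi(\psi,y)-(\theta^*+\rho'\theta)\xi'.$$

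Hence $\theta\gamma$ and $\theta\gamma'$ are holomorphic, and so is $\theta\chi\cdot(x_1,1,\rho_1)$. By (2.6) the leading coefficient of $\theta\chi X_1$ is $T_yZ$. Repeating this $K$ times contradicts (3.1), which proves 1.

Consequently $\theta\xi$ and $\theta^*\xi$ are holomorphic. At a pole of $\xi$ we thus have $\theta=\theta^*=0$ and $e\ne0$, and $A(e)=0$ because $A(\psi)=-2\theta p(\psi)$. If $b/a$ had a pole there, (3.2) would give $Ae=0$ and $p(e)=0$, although $A$ is definite on $\ker p$. So $a$ has a pole, and dividing the second component of $\theta X$ by $a$ proves 2.

At a zero of $\psi$ the labels are therefore finite. The equation $\Omega(\theta X,Y)=0$ gives $a'b\theta^*=O(|\psi|+|a|)$, while $b\theta=O(|\psi|)$. Since $(\theta,\theta^*)\neq0$ there, 3 follows.

## 4. Constant mean curvature via arbitrary quadrics

**4.1 Def.** *The form $B$, and the quadric $Q^*$, are called* exceptional *if, after multiplying $B$ by a nonzero constant, $A+B$ and $A-B$ are both positive semidefinite of rank $2$.*

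**4.2 Thm.** *Let $s$ be a Königs net in a space form $Q$ whose dual $s^*$ lies in a quadric $Q^*$. If the pair has generic parameter lines, then $B$ is a multiple of $A$ or $B$ is exceptional.*

Assume $B\notin\mathbb RA$. Since $A$ has rank at least $3$, only finitely many real forms $B-\lambda A$ have rank at most $2$. The real zeros of each lie in two hyperplanes, so they contain only finitely many edges of the two axes. Now $(B-\lambda A)(x)=\rho(b-\lambda a)$, and labels are preserved by transport. We may therefore choose the square of Lemma 3.2, with $N=K+11$, so that none of its edges is a zero of such a form.

The proof proceeds through three lemmas about the curves of this square.

**4.3 Lemma.** *The ratio of the two labels is non-constant on each of the curves.*

Suppose that $b'/a'=\mu$ is constant on some $\mathcal Y$. Then $C=B-\mu A$ vanishes on $\mathcal Y$, so it has rank at least $3$.

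First let $a'$ have degree at least $2$. For small $t\ne0$, the lifts of two points with $a'=1/t$ span a plane in $W\otimes\mathbb C$: proportional lifts with the same label are equal, and they determine the edge. Let $P$ be a limit of these planes along a sequence $t\to0$. On each plane the linear relations $Cy=-tw'$ and $r'=-2\mu p(y)$ hold. So $P$ projects into $\ker C$, of dimension at most $1$, and hence contains a test vector $(0,\omega,\alpha,0)$.

Up to scale, transport along an edge $x$ of the row is $Y\mapsto T_x(Y-\frac\gamma\rho X)$, where by (2.4)

$$\gamma=\frac{2A(x,y)+2p(y)-\rho a'}{a-1/t}.$$

The numerator is a fixed linear form in $Y$. So on our planes transport is a linear map $T_x+O(t)$, and the limit plane at the next vertex is $T_xP$. Each limit plane is orthogonal to the next edge of the row. Following the $K$ preceding edges contradicts (3.1).

Now let $a'$ have degree $1$, and let $x$ be any edge of the row within the square. The point $y\in\mathcal Y$ with $a'=a$ is real, and it is an edge because $a$ is transcendental. Compatibility reads

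$$(b-\mu a)A(x-y)=(a-a')C(x-y).$$

At this point it gives $b=\mu a$ or $x=y$, so $C(x)=0$ in either case. Applied to the actual vertical edge, it then shows that $C$ vanishes on the plane of each face of the strip. By Lemma 3.3, $C$ has rank exactly $3$, with kernel spanned by a vector $e$ with $A(e)=0$. Two different planes on which $C$ vanishes meet only in this kernel, whereas adjacent faces share a non-null edge. So all the faces are parallel to one plane, contrary to condition 2 of Def 3.1. This proves Lemma 4.3.

Write $L(\mathcal X)\subset W\otimes\mathbb C$ for the span of the lifts of $\mathcal X$.

**4.4 Lemma.** *At each face, with actual edges $x$ and $y$,*

$$L(\mathcal X_{m,n+1})=T_y\big(L(\mathcal X_{m,n})+\mathbb CY\big),\qquad L(\mathcal Y_{m+1,n})=T_x\big(L(\mathcal Y_{m,n})+\mathbb CX\big).$$

By Lemma 4.3, $\lambda=b/a$ has a pole $\tau\in\mathcal X$. By Lemma 3.3, $\xi$ is finite there, so $a(\tau)=0$. Moreover $a=o(|\psi|)$: this is clear if $\psi(\tau)\ne0$, and otherwise follows from $a=o(b)$ and Lemma 3.3(3). Hence the leading Taylor coefficient $f\neq0$ of $\psi$ satisfies $p(f)=0$, by (3.2). Also $A(f)=0$, since $A(\psi)=B(\psi)/\lambda$. In the same way, a pole $\sigma\in\mathcal Y$ of $\mu=b'/a'$ gives a null vector $f'\neq0$ in $\ker p\otimes\mathbb C$, and $\bar\sigma$ gives $\bar f'$.

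Take a component of the curve $1/\lambda=1/\mu$ through $(\tau,\sigma)$. It projects onto both factors. If $g$ has no pole along it, then (2.4) gives $(A-B/\lambda)(x,y)=0$ on it, and in the limit $A(f,f')=0$. The same applies at $(\tau,\bar\sigma)$. By (2.1), then, $g$ has a pole along some curve that projects onto both factors.

The actual edge $y$ is generic, so $\gamma'(.,y)$ has a pole at a point of $\mathcal X$ where $X$ is finite. The span of the vectors $X-\frac{\gamma'}{\rho'}Y$ therefore contains $Y$. Now (2.6) gives the first formula, and the second follows by symmetry.

**4.5 Lemma.** *On one of the curves, any two edges are compatible. Moreover, the four coordinates of the edge are linearly independent functions on this curve, and neither $B(x)$ nor $a$ is a linear combination of them.*

Take $m=m_0+K$. By Lemma 4.4, $\dim L(\mathcal X_{m,n})$ increases with $n$ unless $Y\in L(\mathcal X_{m,n})$. As $\dim W=10$, the latter happens for some $n$. Since the actual edge is generic, this gives $L(\mathcal Y_{m,n})\subset L(\mathcal X_{m,n})$. These two spaces are $\Omega$-orthogonal, so any two edges of $\mathcal Y_{m,n}$ are compatible.

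A linear relation of the excluded kind is a test vector orthogonal to $L(\mathcal Y_{m,n})$. Carried back along the row, it would be orthogonal to each of the $K$ preceding edges, by Lemma 4.4. This contradicts (3.1) and proves Lemma 4.5.

We now call this curve $\mathcal X$, and call a function on it *linear* if it is a linear form in $x$. By (2.2), $A(x)$ and $b$ are linear. By Lemma 4.5, $a$ is not, and neither is any $(B-\lambda A)(x)$ with constant $\lambda$.

Let $E\subset\mathbb C^2$ be the irreducible curve traced by $\xi$, and $d$ its degree. Since $b/a$ is finite at the poles of $\xi$, a general line $a=a_0$ meets $E$ in $d$ points. Take $a_0\neq0$ real and general.

By (2.3), two edges with $a=a_0$ and different $b$ have orthogonal endpoints $s+x$ and $s+y$ in the complexified light cone. A non-real endpoint is not orthogonal to its conjugate, so its label $b$ is real. For a real endpoint, $b=a_0B(x)/A(x)$ is real as well. Thus all $d$ points are real.

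Choose one edge over each of them. The real and imaginary parts of the endpoints span mutually orthogonal subspaces of $\mathbb R^{4,1}$, each a null line or a spacelike plane. At most one is a null line, because orthogonal real points of $Q$ coincide. Since two orthogonal spacelike planes have a timelike complement, $d\le2$. If $d=2$, then

$$\text{there is a non-real edge }x_0\text{ with real labels and }a\ne0.\tag{4.1}$$

Suppose $d=1$. Then $b-\lambda a$ is constant for some $\lambda$, and (2.3) gives $C(x-y)=0$ on $\mathcal X\times\mathcal X$, where $C=B-\lambda A\neq0$. So $C$ vanishes on the span of the differences $x-y$. As $\mathcal X$ spans $V\otimes\mathbb C$, its affine hull is then a hyperplane missing $0$. On this hyperplane $C(x)$ is affine, hence linear, a contradiction.

So $E$ is an irreducible conic $(b-\ell(a))^2=h(a)$, with $\ell$ affine and $h\ge0$ on $\mathbb R$. Hence $h$ is a positive quadratic polynomial. Thus $E$ is a hyperbola, with real asymptotic slopes $\lambda_1\ne\lambda_2$, and it meets $a=0$ in two distinct real points.

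Choose points $\tau,\sigma\in\mathcal X$ over these two. By (3.2) and $A(\psi)=a\theta\theta^*$, the values $\psi,\psi'$ at $\tau,\sigma$ are null vectors in $\ker p\otimes\mathbb C$. Multiply (2.3) by $\theta\theta'$ and use

$$\theta\theta'\Phi(x-y)=\theta^*\theta'\xi+\theta\theta'^*\xi'-2\Phi(\psi,\psi').$$

At $(\tau,\sigma)$ and $(\tau,\bar\sigma)$ this gives $A(\psi,\psi')=A(\psi,\bar\psi')=0$. By (2.1) one of $\psi,\psi'$ vanishes, and there $b=0$ by Lemma 3.3(3). So $E$ passes through the origin.

Define real forms $C_1,C_2$ and functions $c_1,c_2$ by

$$A=C_1+C_2,\qquad B=\lambda_1C_1+\lambda_2C_2,\qquad c_j=C_j(x)/\rho.$$

Neither $C_j(x)$ is linear. The hyperbola has an equation $(c_1-k_1)(c_2-k_2)=k\neq0$. With $u=c_1-k_1$, compatibility becomes

$$u(x)\,u(y)\,C_2(x-y)=-k\,C_1(x-y).\tag{4.2}$$

Adjoin to $\mathcal X$ the point $x=0$, with $c_1=c_2=0$. Since $0\in E$, equation (4.2) remains true. On the enlarged set the functions $1,x,B(x)$ span a space $\mathcal W$ of dimension $6$.

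Give $\hat V_j=\mathbb R\oplus(V/\ker C_j)\oplus\mathbb R$ the non-degenerate inner product

$$\langle(t,x,r),(t',x',r')\rangle=tr'+rt'-2C_j(x,x').$$

Put $\hat x_j=(1,x,C_j(x))$ and $\infty=(0,0,1)$. Then $\langle\hat x_j,\hat y_j\rangle=C_j(x-y)$ and $\langle\hat x_j,\infty\rangle=1$. The vectors $\hat x_j$ of real points span $\hat V_j$, by Lemma 4.5 and because $\mathcal X$ has a real arc. Hence (4.2) yields a real isomorphism $J:\hat V_1\to\hat V_2$ with

$$J\hat x_1=u\,\hat x_2,\qquad \langle J.,J.\rangle=-k\langle.,.\rangle.$$

It follows that $u=\langle J\hat x_1,\infty\rangle$ and $k/u=-\langle\hat x_2,J\infty\rangle$. Put $\delta=\langle J\infty,\infty\rangle$. As $c_1$ and $c_2$ vanish at $x=0$, we find, modulo linear functions,

$$c_1\equiv\delta\,C_1(x),\qquad c_2\equiv-\delta\,C_2(x)\equiv\delta\,C_1(x).$$

Since $a=c_1+c_2$ is not linear, $\delta\neq0$. Since $b=\lambda_1c_1+\lambda_2c_2$ is linear, $\lambda_1+\lambda_2=0$. So, after rescaling, $B=C_1-C_2$.

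It remains to find the ranks and signs of the $C_j$. Let $\mathcal W_j\subset\mathcal W$ be spanned by the components of $\hat x_j$. Then $\mathcal W_1=u\mathcal W_2$ and $\dim\mathcal W_j=\operatorname{rank}C_j+2$. With $x_0$ as in (4.1), the subspace $(u-u(x_0))\mathcal W_2$ of $\mathcal W$ has this same dimension. Its members vanish at the distinct points $x_0$ and $\bar x_0$, so the dimension is at most $4$. Hence both ranks are equal and at most $2$.

The form $A=C_1+C_2$ has at least three positive directions. So one $C_j$ is positive semidefinite of rank $2$, and the other takes a positive value. Finally, $C_j$ is semidefinite exactly when $\hat V_j$ contains no null plane, a property that $J$ preserves. Thus both forms are positive semidefinite of rank $2$, proving Thm 4.2.

## 5. Discrete cmc nets and exceptional nets in space forms

If $B=A$, choose $v\in\mathbb R^{4,1}$ with $(v,.)=p^*$ on $V$ at a vertex $s_0^*$. Then $z=s^*-s_0^*+v$ has constant $(z,z)$ and $(z,q)$; that is, it lies in a concentric quadric in the sense of [3, Def 3.3].

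We use two results of [3]. By Thm 3.5 there, a net with such a dual has constant mixed area mean curvature for a suitable Gauss map, unless it is self-dual, that is, homothetic to its dual. By Thm 4.2 there, if $s$ has constant mean curvature $H$ with Gauss map $n$, then $n+Hs$ is a dual in a concentric quadric. This dual can be constant only if $s$ lies in a hyperplane. We obtain:

**5.1 Cor.** *Let $s$ be a Königs net in a space form that is not self-dual. Suppose that its parameter lines satisfy conditions 1 and 2 of Def 3.1, and that no $K+1$ consecutive vertices of a parameter line of $s$ or of $s^*$ lie on two different quadrics. Then $s$ has constant mean curvature if and only if $s^*$ lies in a quadric that is not exceptional.*

The exceptional forms are as follows.

**(a) $\kappa<0$.** There are none, since $A$ is indefinite. So the net has constant mean curvature if and only if its dual lies in some quadric.

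**(b) $\kappa>0$.** Up to scale, $B$ has eigenvalues $1,1,-1,-1$, and $Q^*$ is congruent to $|z_1|^2-|z_2|^2=\text{const}$ in $\mathbb C^2$. In particular, the net has constant mean curvature if and only if its dual lies on an ellipsoid.

**(c) $\kappa=0$.** The form $B$ descends to the Euclidean space $V/\mathbb Rq$, where up to scale it has eigenvalues $1,\varepsilon,-1$ with $|\varepsilon|<1$.

None of these forms can be removed from Thm 4.2:

**5.2 Thm.** *For every exceptional form $B$ there is a Königs net in $Q$ whose dual lies in a quadric with quadratic part $B$, which has embedded faces and generic parameter lines, and which does not have constant mean curvature.*

To construct it, write $A=|z_1|^2+|z_2|^2$ and $B=|z_1|^2-|z_2|^2$ with real linear maps $z_j:V\to\mathbb C$. For $\zeta\in\mathbb C$ and $u=|\zeta|^2$ put

$$z_1=\zeta-1,\quad z_2=1-\frac1\zeta,\quad \rho=\frac{|\zeta-1|^2}{u-1},\quad c_1=u-1,\quad c_2=1-\frac1u.$$

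The relation $c_2=c_1/(1+c_1)$ is the law by which labels change under a Calapso transformation [10]. One checks directly that

$$|z_j|^2=\rho c_j,\qquad |z_j-z_j'|^2=\frac{|\zeta-\zeta'|^2}{u-u'}(c_j-c_j'),\tag{5.1}$$

$$a=c_1+c_2=B(x)+2\operatorname{Re}(z_1+z_2),\qquad b=c_1-c_2=A(x)+2\operatorname{Re}(z_1-z_2).\tag{5.2}$$

In case (b), scale the sphere to have radius $\sqrt{13}$ and take the base point $s=(3,-2)$. In case (c), choose the $z_j$ so that the only relation between them is $\operatorname{Re}z_1=\varsigma\operatorname{Re}z_2$, where $\varsigma=\sqrt{(1+\varepsilon)/(1-\varepsilon)}$. Then $(z_1,z_2)$ belongs to a chord $x$ of $Q$ at $s$ exactly when $2\operatorname{Re}\zeta=R(u)$, where

$$R(u)=\frac{8u-u^2-1}{2u+1}\quad\text{in case (b)},\qquad R(u)=\frac{2(1+\varsigma)u}{u+\varsigma}\quad\text{in case (c)}.$$

This defines a double cover $\mathcal X$ of the $u$-line. It is irreducible, because $R^2-4u$ changes sign on $\mathbb R$. It has real arcs with $u>1$ and with $u<1$: near $u=4$ and $u=\frac14$ in case (b), and for large and small $u>0$ in case (c).

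Define $Q^*$ by $B$ and $p^*=p-\operatorname{Re}(z_1-z_2)$. By (5.2) the points of $\mathcal X$ are edges. The curve has three properties:

- Any two of its edges are compatible, by (5.1).
- A general real edge $\zeta$ has a different real partner $\bar\zeta$ with the same labels.
- No test vector is orthogonal to $L(\mathcal X)$.

For the last property, note that the span of $x$ and $B(x)$ contains the five functions $\operatorname{Im}\zeta$, $\operatorname{Im}\zeta/u$, $c_1$, $c_2$ and $R-2$. These are independent: the first two are odd under $\zeta\mapsto\bar\zeta$, the others are even, and $R$ has a pole at a negative value of $u$. So $x,B(x)$ are independent, and by (5.2) so are $x,a$.

Transport along a generic real edge $y\in\mathcal X$ preserves all three properties. For the first, suppose $2\Phi(x,\tilde x)=\nu\xi+\tilde\nu\tilde\xi$ with $\nu+\tilde\nu=\rho+\tilde\rho$, as in (2.4). Then (2.5) gives

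$$2\chi\tilde\chi\,\Phi(x_1,\tilde x_1)=\Big(\nu-\frac{\gamma\tilde\gamma'}{\rho'}\Big)\xi+\Big(\tilde\nu-\frac{\gamma'\tilde\gamma}{\rho'}\Big)\tilde\xi .$$

The two coefficients add up to $\chi\tilde\chi(\rho_1+\tilde\rho_1)$, so $x_1$ and $\tilde x_1$ are compatible. The second property persists because transport is birational and preserves labels. For the third, $g(.,y)$ has a pole at the partner of $y$. As in Lemma 4.4, the transported curve therefore spans $T_yL(\mathcal X)$.

Now choose real points $\tau_m,\sigma_n\in\mathcal X$ with labels $a_m>0>a'_n$, algebraically independent over the constants used so far. To the vertex $(m,n)$ attach the curve obtained by transporting $\mathcal X$ successively along its points $\tau_0,\dots,\tau_{m-1},\sigma_0,\dots,\sigma_{n-1}$.

The order does not matter. Indeed, transport is determined by the cross ratio equation for $s$ and $a$, which is 3D-consistent [6, Sect 4.3]: for three generic edges at a vertex, transporting one along the other two gives the same result in either order.

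Take the points $\tau_m$ and $\sigma_n$ of this curve as the edges issuing from $(m,n)$. They are independent generic points of a curve spanning $V$, so they are linearly independent modulo $\ker A$. As $A\geq0$, Lemma 2.1 applies, and we obtain a Königs dual pair in $Q$ and $Q^*$. Its faces are embedded, since their cross ratios $a_m/a'_n$ are negative.

Condition 1 of Def 3.1 holds because each vertex is algebraic over the constants and the labels that precede it. Each new edge of a parameter line is generic on a curve whose span is orthogonal to no test vector. Hence any four edges of the line are independent. Likewise, each new edge lowers the dimension of any nonzero space of linear relations among $x,B(x)$, or among $x,a$, left by the preceding edges. So conditions 2 and 3 hold with $K=5$.

In particular, $s$ lies in no hyperplane and $s^*$ in no quadric with quadratic part $A$. As the dual is unique up to scaling and translation, [3, Thm 4.2] shows that $s$ does not have constant mean curvature. This proves Thm 5.2.

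We do not know whether condition 1 of Def 3.1 can be weakened, in Thm 4.2, to algebraic independence of the labels alone.
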